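\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\ev}[2]{#1\{#2\}}
\newcommand{\Rec}{\textsc{Reconstruct}}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\OL}{\mathcal O_L}
\DeclareMathOperator{\Gab}{Gab}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}

\title{Decoding generalized Gabidulin codes by a single recursion}
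\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Augot, Loidreau and Robert proved that Gabidulin codes over any cyclic
Galois extension have maximum rank distance, and that errors and erasures
can be corrected up to this distance with a quadratic number of field
operations. We give a short, self-contained proof. The decoder removes one
coordinate from the reconstruction problem, solves the smaller problem, and
substitutes back. It computes a single pair of polynomials, and its
correctness is one induction. We need no preliminary interpolation,
Euclidean algorithm or minimal basis. Row erasures are handled as additional
coordinates. We also recover the explicit operation counts, the equality of
the rank metrics and the reduction modulo a prime ideal.
\end{abstract}

\section{Introduction}

Gabidulin codes \cite{Del,Gab} are the rank metric counterpart of
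Reed--Solomon codes. They correct crisscross errors in arrays \cite{Roth91}
and errors in network coding \cite{KK}. Their construction works over every
cyclic Galois extension \cite{Gur,Roth96}; see \cite{NZ} for its history.
The main theorem of Augot, Loidreau and Robert \cite{ALR} is that, in this
generality, a code of length $n$ and dimension $k$ has minimum distance
$n-k+1$ and can be decoded in $O(n^2)$ operations from $t$ errors, $s_r$ row
erasures and $s_c$ column erasures, whenever $2t+s_r+s_c\leq n-k$. The
purpose of this paper is to prove that theorem by a simpler argument.

The difficulty lies in finding, in quadratic time, two polynomials $N,W$ of
bounded degrees that take the same values on the support and on the received
word respectively. We know of two kinds of solution. The first updates two
candidate pairs, one point after another. This is the method of \cite{Loi}
and \cite{ALR}, and it is still the one used in \cite{ABFGZ}. Its proof in
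\cite{ALR} starts from an annihilator and an interpolating polynomial, runs
three inductions (interpolation, upper bounds on degrees, exact degrees),
and treats vanishing discrepancies in a secondary loop. The versions in
\cite{KK,XYS} instead fix a monomial order and prove that both candidates
stay minimal. The second kind computes the annihilator and the interpolating
polynomial of all $n$ points, derives a key equation, and solves it by the
extended Euclidean algorithm or by module minimization \cite{HK,MPMB}.

Our observation is that the problem reproduces itself once it is stated
symmetrically, for two arbitrary vectors and two arbitrary degree bounds.
Eliminating one coordinate from the \emph{data} leaves a smaller instance,
and \emph{any} solution of that instance gives a solution of the original
one. So there is no second candidate to maintain, and no minimality or exact
degree to establish.

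The ingredients have precedents. The recursion is a skew version of Thiele's
continued fraction for rational interpolation \cite{Thi}, with reordering of
the points as in \cite{GMH}. Its elementary operations are those used on
Moore systems in \cite{Gab} and on discrepancy vectors in
\cite[\S4.3]{ALR}. The passage from reconstruction to decoding is the
Welch--Berlekamp argument \cite{WB,Loi}. Interpolation points with dependent
first coordinates, which we use for row erasures, occur in \cite{KK}; see
also the zero positions in \cite{ABFGZ}. The contribution here is the
recursive formulation and the resulting proof, which to our knowledge have
not been given for these codes.

In \textbf{Section~\ref{sec:codes}} we define the codes and compute their
distance. In \textbf{Section~\ref{sec:dec}} we state the main theorem and
reduce decoding to reconstruction. \textbf{Section~\ref{sec:alg}} contains
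the recursion, the end of the proof in \S\ref{sec:main}, and then the exact
operation count. \textbf{Section~\ref{sec:compl}} derives the results of
\cite{ALR} on rank metrics and number fields, which the main proof does not
use. \textbf{Section~\ref{sec:ex}} gives an example.

\section{Generalized Gabidulin codes}\label{sec:codes}

Let $K\hookrightarrow L$ be a cyclic Galois extension of degree $m$, in any
characteristic, and let $\theta$ generate its Galois group. Thus the fixed
field $L^\theta$ is $K$.

\subsection{$\theta$-polynomials}

Ore's ring $L[X;\theta]$ \cite{Ore} consists of the polynomials
$P=\sum_jP_jX^j$ with $P_j\in L$, multiplied by the rule $Xc=\theta(c)X$. In
a product, degrees add and constant terms multiply. We set
$\deg0=-\infty$. The evaluation
\[
 \ev{P}{x}=\sum_jP_j\,\theta^j(x)
\]
is $K$-linear in $x\in L$ and satisfies $\ev{(PQ)}{x}=\ev{P}{\ev{Q}{x}}$. We
apply it to vectors coordinate by coordinate. The \emph{rank weight}
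$w(\vec x)$ of a vector is the dimension of the $K$-span of its coordinates.
Clearly $w(\ev{P}{\vec x})\leq w(\vec x)$.

For $z\in L\setminus\{0\}$, put
\[
 D_z=X-\theta(z)/z .
\]
Since $\ev{D_z}{x}=\theta(z)\bigl(\theta(x/z)-x/z\bigr)$, the roots of $D_z$
form the line $Kz$. The following bound is classical (see \cite{Gur,NZ}), as
is its proof.

\begin{lemma}\label{lem:roots}
The roots in $L$ of a nonzero $P\in L[X;\theta]$ form a $K$-space of
dimension at most $\deg P$. Consequently
$w(\ev{P}{\vec x})\geq w(\vec x)-\deg P$ for every vector $\vec x$.
\end{lemma}

\begin{proof}
We may assume that $P$ has a root $z\neq0$. By cancelling leading terms,
write $P=QD_z+\rho$ with $\rho\in L$. Evaluation at $z$ gives $\rho=0$.
Hence the kernel of $P$ has dimension at most one more than that of $Q$, and
we conclude by induction on the degree. The second claim is the
rank--nullity theorem on the span of the coordinates of $\vec x$.
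\end{proof}

\subsection{The codes and their distance}

\begin{definition}[Generalized Gabidulin code]
Let $1\leq k\leq n$ and let $\vec g\in L^n$ have $K$-linearly independent
coordinates, so that $n\leq m$. The code of \emph{support} $\vec g$ is
\[
 \Gab_{\theta,k}(\vec g)=
 \bigl\{\ev{f}{\vec g} : f\in L[X;\theta],\ \deg f<k\bigr\}.
\]
\end{definition}

\begin{proposition}\label{prop:mrd}
This code has dimension $k$ and minimum rank distance $n-k+1$, the largest
possible for its length and dimension. In other words, it is MRD.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:roots}, every nonzero $f$ of degree less than $k$ gives a
word of weight at least $n-k+1>0$. On the other hand, every $L$-subspace of
$L^n$ of dimension $k$ contains a nonzero word whose first $k-1$ coordinates
vanish, and this word has weight at most $n-k+1$.
\end{proof}

\section{Decoding errors and erasures}\label{sec:dec}

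\subsection{The problem and the main theorem}

A $K$-basis of $L$ identifies $L^n$ with the $m\times n$ matrices over $K$.
We write the network coding model of \cite[\S3.2]{ALR} in vector form.

\begin{definition}[Decoding with errors and erasures]\label{def:dec}\hfill
\begin{itemize}
\item \textbf{Input:} $\vec g$, $k$, $t$, the row erasures
$\vec r\in L^{s_r}$, the column erasures $C\in K^{s_c\times n}$, and a word
\[
 \vec y=\ev{f}{\vec g}+\vec e+\vec rM+\vec hC,
 \qquad \deg f<k,\quad w(\vec e)\leq t,
\]
where $f$, $\vec e\in L^n$, $M\in K^{s_r\times n}$ and $\vec h\in L^{s_c}$
are unknown.
\item \textbf{Output:} the polynomial $f$.
\end{itemize}
\end{definition}

The other model in \cite{ALR} is that of \emph{line erasures}: some entries
of the matrix are lost, all within $s_r$ known rows and $s_c$ known columns.
It is a special case. Indeed, filling the lost entries with zeros adds a
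matrix supported on those lines. Such a matrix has the form
$\vec rM+\vec hC$, where $\vec r$ lists the basis elements indexing the
erased rows and $C$ consists of the unit vectors indexing the erased
columns.

As in \cite{ALR}, an \emph{operation in $L$} is an addition or subtraction,
a multiplication, a division, or a use of $\theta$.

\begin{theorem}[Augot--Loidreau--Robert]\label{thm:main}
The code $\Gab_{\theta,k}(\vec g)$ is MRD. Moreover, let
$0\leq2t\leq n-k$.
\begin{enumerate}
\item[(a)] For every $\vec y\in L^n$, one computes in $O(n^2)$ operations in
$L$ two polynomials $N$ and $W\neq0$ such that $\deg N<n-t$, $\deg W\leq t$
and $\ev{N}{\vec g}=\ev{W}{\vec y}$.
\item[(b)] For every $\vec y\in L^n$, in $O(n^2)$ operations in $L$ one
finds the unique $f$ with $\deg f<k$ and
$w(\vec y-\ev{f}{\vec g})\leq t$, or reports correctly that there is none.
\item[(c)] If $2t+s_r+s_c\leq n-k$, then in both erasure models $f$ is
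uniquely determined, and is recovered in $O(n^2)$ operations in $L$ and
$O(nms_c)$ operations in $K$.
\end{enumerate}
\end{theorem}

For $t=\lfloor(n-k)/2\rfloor$, part (a) is the linear reconstruction problem
of \cite[\S3.1]{ALR}, with the same degree bounds for both parities of
$n-k$.

\subsection{From reconstruction to decoding}

Each row erasure $r_j$ contributes one more interpolation point, $(0,r_j)$.

\begin{proposition}\label{prop:key}
In Definition~\ref{def:dec}, suppose that $s_c=0$ and $2t+s_r\leq n-k$. If
\begin{equation}\label{eq:key}
 \deg N<n-t,\qquad \deg W\leq t+s_r,\qquad
 \ev{N}{(\vec g,\vec 0)}=\ev{W}{(\vec y,\vec r)},
\end{equation}
then $N=Wf$.
\end{proposition}

\begin{proof}
The last $s_r$ coordinates give $\ev{W}{\vec r}=\vec0$, hence
$\ev{W}{\vec rM}=\vec0$. So $P=N-Wf$ satisfies
$\ev{P}{\vec g}=\ev{W}{\vec e}$, a vector of weight at most $t$. Also
$\deg P<n-t$, because $\deg Wf<t+s_r+k\leq n-t$. If $P$ were nonzero,
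Lemma~\ref{lem:roots} would give $w(\ev{P}{\vec g})>t$.
\end{proof}

If $N=Wf$ and $W_0\neq0$, comparing coefficients gives $f$ in $O(k^2)$
operations:
\begin{equation}\label{eq:div}
 f_j=W_0^{-1}\Bigl(N_j-\sum_{i=1}^{j}W_i\,\theta^i(f_{j-i})\Bigr),
 \qquad 0\leq j<k .
\end{equation}

\section{The reconstruction algorithm}\label{sec:alg}

\subsection{The recursion}

Algorithm~\ref{alg:rec} treats its two vectors symmetrically and makes no
independence assumption on either of them.

\begin{algorithm}[ht]
\caption{$\Rec(\vec u,a;\vec v,b)$}\label{alg:rec}
\begin{algorithmic}[1]
\REQUIRE $\vec u,\vec v\in L^\ell$ and integers $a,b\geq0$ with $a+b=\ell+1$
\ENSURE $A,B\in L[X;\theta]$ as in Proposition~\ref{prop:rec}
\STATE If $a<b$, return the pair $\Rec(\vec v,b;\vec u,a)$ in reverse order.
\STATE If $\vec u=\vec0$ (in particular if $\ell=0$), return $(1,0)$.
\STATE Choose $i$ with $u_i\neq0$. Put $D=D_{u_i}$ and $c=v_i/u_i$.
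\STATE Let $\vec u',\vec v'$ be $\ev{D}{\vec u}$ and $\vec v-c\vec u$ with
coordinate $i$ deleted.
\STATE $(A',B)\leftarrow\Rec(\vec u',a-1;\vec v',b)$.
\STATE Return $(A'D+Bc,\ B)$.
\end{algorithmic}
\end{algorithm}

\subsection{Proof of the algorithm}

\begin{proposition}\label{prop:rec}
In $O(\ell^2)$ operations in $L$, Algorithm~\ref{alg:rec} returns $A,B$ with
\[
 \ev{A}{\vec u}=\ev{B}{\vec v},\qquad \deg A<a,\qquad \deg B<b,\qquad
 (A_0,B_0)\neq(0,0).
\]
\end{proposition}

\begin{proof}
We use induction on $\ell$. By symmetry assume $a\geq b$, so $a\geq1$. If
$\vec u=\vec0$, the pair $(1,0)$ works. Otherwise $\ev{D}{\vec u}$ and
$\vec v-c\vec u$ both vanish at coordinate $i$. The induction hypothesis
therefore gives $\ev{A'}{\ev{D}{\vec u}}=\ev{B}{\vec v-c\vec u}$ on all
$\ell$ coordinates, that is,
\[
 \ev{(A'D+Bc)}{\vec u}=\ev{B}{\vec v}.
\]
The polynomial $A=A'D+Bc$ has degree less than $a$, because $\deg A'<a-1$
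and $\deg B<b\leq a$. Write $D=X-\lambda$, where $\lambda\neq0$. If $B_0=0$,
then $A'_0\neq0$ and $A_0=-A'_0\lambda\neq0$. Finally, with $A'_{-1}=0$,
\begin{equation}\label{eq:coef}
 A_j=A'_{j-1}-A'_j\,\theta^j(\lambda)+B_j\,\theta^j(c),
\end{equation}
so each level of the recursion costs $O(\ell)$ operations.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:main}

The MRD property is Proposition~\ref{prop:mrd}. When $s_c=0$, compute
\begin{equation}\label{eq:call}
 (N,W)=\Rec\bigl((\vec g,\vec0),\,n-t;\ (\vec y,\vec r),\,t+s_r+1\bigr).
\end{equation}
The vectors have length $n+s_r\leq2n$. So this takes $O(n^2)$ operations and
gives a solution of \eqref{eq:key} with $(N_0,W_0)\neq(0,0)$. If $N=Wf$,
then $N_0=W_0f_0$, which forces $W_0\neq0$, and \eqref{eq:div} returns $f$.

\medskip\noindent
(a) Take $s_r=0$. If $W=0$, then $N$ is nonzero, has degree less than $n$
and vanishes on $\vec g$, contrary to Lemma~\ref{lem:roots}.

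\medskip\noindent
(b) Take $s_r=0$. Accept if $W_0\neq0$ and the polynomial $f$ given by
\eqref{eq:div} satisfies $N=Wf$; otherwise report failure. The test costs
$O(n^2)$ operations. By Proposition~\ref{prop:key}, any solution is accepted
and equals the output, so it is unique. Conversely, if $f$ is accepted, then
$W$ vanishes on $\vec y-\ev{f}{\vec g}$, and this vector has weight at most
$t$ by Lemma~\ref{lem:roots}.

\medskip\noindent
(c) If $s_c=0$, Proposition~\ref{prop:key} gives $N=Wf$ and we are done. In
general, choose $U\in K^{n\times(n-s_c)}$ of full column rank with $CU=0$.
Then
\[
 \vec yU=\ev{f}{\vec gU}+\vec eU+\vec r(MU).
\]
Here $\vec gU$ has independent coordinates, $w(\vec eU)\leq t$, and
$2t+s_r\leq(n-s_c)-k$, so the previous case applies. The reduced echelon
form of $C$ provides such a $U$ with at most $s_c+1$ nonzero entries in each
column. As $s_c\leq n\leq m$, computing $U$, $\vec gU$ and $\vec yU$ costs
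$O(nms_c)$ operations in $K$. \qed

\subsection{Complexity of the decoding}

Explicit bounds for errors alone are given in \cite[\S4.3]{ALR}. They count
the reconstruction and the computation of the quotient $f$, without a test
of the remainder. The same bounds hold for our decoder.

\begin{proposition}\label{prop:count}
If $\vec y$ is within distance $t\leq(n-k)/2$ of the code, then $f$ is
computed with at most
\begin{itemize}
\item $2n^2-2n+\frac12(k-1)(n-k)$ additions,
\item $2n^2-k+\frac12(k-1)(n-k)$ multiplications,
\item $n^2+2k^2-2n+(k-1)(n-k)$ uses of $\theta$,
\item $2n$ divisions.
\end{itemize}
\end{proposition}

\begin{proof}
Starting from \eqref{eq:call}, we have $a,b\geq1$ whenever $\ell\geq1$. For
$\ell=1$ the output of line~6 is $(c,1)$, which takes one division. For
$\ell\geq2$, using $a+b=\ell+1$, the costs are at most as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
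\hline
 & additions & multiplications & uses of $\theta$ & divisions\\ \hline
lines 3--4 & $2(\ell-1)$ & $2(\ell-1)$ & $\ell$ & $2$\\ \hline
line 6, by \eqref{eq:coef} & $\ell-1$ & $\ell$ & $\ell-2$ & $0$\\ \hline
\end{tabular}
\end{center}
Formula \eqref{eq:div} adds one inversion, $k$ multiplications by
$W_0^{-1}$, and at most $\min\{(k-1)t,\frac12k(k-1)\}$ terms, each costing
one addition, one multiplication and one use of $\theta$. In total there are
at most $2n$ divisions, $\frac32n(n-1)+(k-1)t$ additions, and
$\frac12(3n^2-n)-1+k+(k-1)t$ multiplications. These meet the stated bounds,
since $4k-2\leq n^2+n$.

Only coefficients of index less than $k$ enter \eqref{eq:div}, so we may
restrict \eqref{eq:coef} to $j<k$. Line~6 then uses $\theta$ at most
$2(k-1)$ times, and the total number of uses is at most
\[
 \tfrac12n(n+1)-1+2(k-1)(n-1)+\tfrac12k(k-1).
\]
The stated bound exceeds this by $\frac12(n-k-1)(n-k-2)+2(k-1)\geq0$.
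\end{proof}

\begin{remark}
With the test $N=Wf$ included, all coefficients are needed. The totals are
then at most $\frac32n(n-1)+kt$ additions, $\frac12(3n^2-n)-1+k(t+1)$
multiplications, $n(n-1)+kt$ uses of $\theta$ and $2n$ divisions. Unlike
left Euclidean division, no step applies $\theta^{-1}$.
\end{remark}

\section{Rank metrics and number fields}\label{sec:compl}

\subsection{Equality of the rank metrics}

In this subsection $\theta$ is any $K$-automorphism, of order $\nu$, of a
finite extension $L$. Let $w_{\mathcal A}(\vec x)$ be the least degree of a
nonzero polynomial vanishing on $\vec x$. Let $V_{\vec x}$ be the matrix
with rows $\vec x,\theta(\vec x),\dots,\theta^{\nu-1}(\vec x)$. The next
statement is that of \cite[\S\S2.2--2.3]{ALR}.

\begin{corollary}\label{cor:weights}
The following are equivalent:
\begin{enumerate}
\item[(i)] $L^\theta=K$;
\item[(ii)] $w_{\mathcal A}=w$;
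\item[(iii)] $w_{\mathcal A}(\vec x)=n$ whenever $\vec x\in L^n$ has
$K$-linearly independent coordinates;
\item[(iv)] the root space of every nonzero $P$ has dimension at most
$\deg P$.
\end{enumerate}
When they hold, the columns of $V_{\vec x}$ have rank $w(\vec x)$ over both
$K$ and $L$.
\end{corollary}

\begin{proof}
The proof of Lemma~\ref{lem:roots} gives (i)$\Rightarrow$(iv). For
(iv)$\Rightarrow$(iii), the $n$ linear equations $\ev{P}{\vec x}=\vec0$ have
a nonzero solution of degree at most $n$, and (iv) excludes a smaller
degree. For (iii)$\Rightarrow$(ii), pass to a basis of the span of the
coordinates. For (ii)$\Rightarrow$(i), if $\theta(x)=x$ then $X-1$ vanishes
on $(1,x)$, so $w(1,x)\leq1$ and $x\in K$.

The columns of $V_{\vec x}$ satisfy the same $K$-linear relations as the
$x_i$, so $\rank_LV_{\vec x}\leq\rank_KV_{\vec x}=w(\vec x)$. By (iv)
applied to $X^\nu-1$, we have $w(\vec x)\leq\nu$. By (iv) again, the first
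$w(\vec x)$ rows are independent over $L$.
\end{proof}

\subsection{Reduction modulo a prime ideal}

Let $K\hookrightarrow L$ now be a cyclic extension of number fields with
generator $\theta$. Let $\mathfrak P$ be a nonzero prime of $\OL$ with
$\theta(\mathfrak P)=\mathfrak P$, and put
$\mathfrak p=\mathfrak P\cap\OK$. A bar denotes reduction modulo
$\mathfrak P$. We recover the results of \cite[\S\S5.4--5.5]{ALR} in the
following form.

\begin{corollary}
Let $\vec g\in\OL^n$ be such that $\bar{\vec g}$ has independent coordinates
over $\OK/\mathfrak p$. Then $\bar\theta$ generates the Galois group of
$\OK/\mathfrak p\hookrightarrow\OL/\mathfrak P$, and the words
$\ev{f}{\vec g}$ with $f\in\OL[X;\theta]$ and $\deg f<k$ reduce onto the
Gabidulin code $\Gab_{\bar\theta,k}(\bar{\vec g})$. Moreover
$w(\bar{\vec e})\leq w(\vec e)$ for all $\vec e\in\OL^n$. Hence, if
$\vec y=\ev{f}{\vec g}+\vec e$ and $2w(\vec e)\leq n-k$, decoding
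$\bar{\vec y}$ over the finite field returns $\bar f$.
\end{corollary}

\begin{proof}
Let $x\in\OL$ with $\bar\theta(\bar x)=\bar x$. The polynomial
$\prod_{j=0}^{m-1}(T-\theta^j(x))\in\OK[T]$ reduces to $(T-\bar x)^m$. So
$\bar x$ is the only root of its minimal polynomial over $\OK/\mathfrak p$,
which is separable. Thus $\bar x\in\OK/\mathfrak p$, and $\bar\theta$ is a
generator. The claim on the code follows because reduction commutes with
evaluation and is surjective on coefficients. Finally, $V_{\bar{\vec e}}$
consists of the first rows of the reduction of $V_{\vec e}$. Vanishing
minors remain zero after reduction, so Corollary~\ref{cor:weights} gives
$w(\bar{\vec e})\leq w(\vec e)$.
\end{proof}

\section{Example}\label{sec:ex}

Let $K=\mathbb Q$ and $L=\mathbb Q(\alpha)$ with $\alpha^3=3\alpha-1$. Let
$\theta$ send $\alpha$ to $\beta=\alpha^2-2$, and put
$\gamma=\theta(\beta)$. Take $\vec g=(1,\alpha,\beta)$, $k=t=1$ and
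$\vec y=\alpha\vec g+(1,0,0)$. We run $\Rec(\vec g,2;\vec y,2)$, always
choosing the first coordinate as pivot.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\ell$ & $(a,b)$ & $\vec u$ & $\vec v$ & $D$ & $c$ & $(A,B)$\\ \hline
$3$ & $(2,2)$ & $\vec g$ & $\vec y$ & $X-1$ & $\alpha+1$
 & $(\alpha-\beta X,\ 1-X)$\\ \hline
$2$ & $(2,1)$ & $(-\alpha,-\beta)$ & $(\beta-\alpha,\gamma-\beta)$
 & $X-\beta/\alpha$ & $1-\beta/\alpha$ & $(1-X,\ 1)$\\ \hline
$1$ & $(1,1)$ & $3/\alpha$ & $-3/\alpha$ & not needed & $-1$
 & $(-1,\ 1)$\\ \hline
\end{tabular}
\end{center}
The row $\ell=2$ is shown after the exchange of line~1, and the last column
is filled from the bottom up. We obtain $N=\alpha-\beta X$ and $W=1-X$. Then
$f=N_0/W_0=\alpha$, and indeed $Wf=N$.

\section{Conclusion}

Quadratic decoding of generalized Gabidulin codes rests on the root bound
and on one identity: a solution of
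$\ev{A'}{\ev{D}{\vec u}}=\ev{B}{\vec v-c\vec u}$ gives
$\ev{(A'D+Bc)}{\vec u}=\ev{B}{\vec v}$. This yields the theorem of
\cite{ALR} over every cyclic extension and in both erasure models. As there,
the bounds count field operations and do not control the size of
intermediate coefficients over a number field. That growth can be avoided by
reduction modulo a suitable prime, when the message is known to lie in a set
on which reduction is injective.

\end{document}
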